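\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,tikz}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\gt}{\overline{\theta}}
\newcommand{\ot}{\theta_{\mathsf{o}}}
\newcommand{\got}{\overline{\theta_{\mathsf{o}}}}
\newcommand{\arb}{\mathsf{a}}
\newcommand{\ga}{\overline{\mathsf{a}}}

\begin{document}

\title{\bf Treewidth and Geometric Thickness:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Draw a graph with straight edges, and split the edges into layers so that no layer contains a crossing. The fewest layers that any such drawing needs is the \emph{geometric thickness} of the graph. Dujmovi\'c and Wood [\emph{Discrete Comput.\ Geom.}\ 37(4):641--670, 2007] proved that over all graphs of treewidth $k$, both thickness and geometric thickness have maximum value $\ceil{k/2}$. This paper gives a short, self-contained proof. Each layer is assigned a direction, and each piece of the graph is drawn recursively with its neighbours at infinity. The same construction yields their theorem on geometric arboricity.
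\end{abstract}

\section{Introduction}

A planar graph can always be drawn with straight edges and no crossings. For unions of planar graphs, straight edges can be costly: Eppstein~\cite{Eppstein} showed that graphs of thickness $3$ have unbounded geometric thickness. Dujmovi\'c and Wood~\cite{DW} discovered that for graphs of treewidth $k$ the two parameters nevertheless have the same maximum, namely $\ceil{k/2}$. Their bound has since been applied to the computation of geometric thickness~\cite{DFFGN}.

The only proof that we know of is the original one. It maintains a condition on the cyclic order of the rays around each simplicial vertex. It requires a special drawing of a complete graph, a procedure for duplicating a vertex, and a second procedure that inserts several vertices at once in degenerate position. Two perturbation lemmas then remove the degeneracy. Here all of this is replaced by an induction that starts from a single point and has one kind of step.

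Section~\ref{sec:background} fixes terminology, and Section~\ref{sec:abstract} gives the easy lower bounds. The geometric parameters are defined in Section~\ref{sec:geometric}, and the theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:approach} explains the method and its sources, Section~\ref{sec:construction} carries it out, and Section~\ref{sec:problems} raises a question.

\section{Background Graph Theory}
\label{sec:background}

Graphs are finite and simple, and $k\geq1$ is an integer. For a set $X$ of vertices in a graph $G$, let $G[X]$ be the subgraph induced by $X$, and let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$.

The \emph{thickness} $\theta(G)$ is the least number of planar subgraphs into which the edges of $G$ can be partitioned. Using outerplanar subgraphs or forests instead gives the \emph{outerthickness} $\ot(G)$ and the \emph{arboricity} $\arb(G)$.

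A \emph{$k$-tree} is built from $K_{k+1}$ by repeatedly adding a vertex whose neighbourhood is a clique of size $k$. We always order the vertices of a $k$-tree as they were added, beginning with those of $K_{k+1}$. Thus the earlier neighbours of any vertex form a clique of size at most $k$. The subgraphs of $k$-trees are the graphs of \emph{treewidth} at most $k$. This class is denoted by $\T_k$, and $f(\T_k)$ denotes the maximum of a parameter $f$ over $\T_k$.

\section{Abstract Parameters and Treewidth}
\label{sec:abstract}

Both lower bounds follow by counting edges in a complete bipartite graph. The count for thickness is classical; see~\cite{BHM,DEH}.

\begin{proposition}
\label{prop:lower}
$\theta(\T_k)\geq\ceil{k/2}$ and $\ot(\T_k)\geq k$.
\end{proposition}

\begin{proof}
Let $s:=k^3+1$. Making the side of size $k$ a clique turns $K_{k,s}$ into a $k$-tree, so $K_{k,s}\in\T_k$. By Euler's formula, a planar subgraph of $K_{k,s}$ has at most $2(k+s-2)$ edges. Since $ks>(k-1)(k+s-2)$, we have $\theta(K_{k,s})>(k-1)/2$, which is the first bound.

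An outerplanar spanning subgraph $H$ of $K_{k,s}$ contains no $K_{2,3}$. Summing over the vertices $x$ on the side of size $s$ gives $|E(H)|-s=\sum_x(\deg_Hx-1)\leq\sum_x\binom{\deg_Hx}{2}\leq2\binom{k}{2}$. Hence $k-1$ such subgraphs have at most $(k-1)s+k(k-1)^2<ks$ edges in total.
\end{proof}

\section{Geometric Parameters}
\label{sec:geometric}

A \emph{geometric drawing} represents the vertices of a graph by distinct points in the plane, and each edge by the closed segment between its ends. No edge may contain a third vertex. This is automatic if the vertices are in \emph{general position}, meaning that they are distinct and no three are collinear. Two edges \emph{cross} if they share a point that is not an endpoint of both.

The \emph{geometric thickness} $\gt(G)$, which goes back to Kainen~\cite{Kainen}, is the least number of colours in an edge-coloured geometric drawing of $G$ in which no two edges of the same colour cross. For the \emph{geometric outerthickness} $\got(G)$, each colour class must also have all its vertices on its unbounded face. For the \emph{geometric arboricity} $\ga(G)$, each colour class must be a forest. None of these parameters increases on passing to a subgraph, and
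\begin{equation}
\label{eq:relations}
\theta\leq\gt\enspace,\qquad \ot\leq\arb\leq\ga\enspace,\qquad \ot\leq\got\leq\ga\enspace.
\end{equation}

\section{Main Results}
\label{sec:results}

Our aim is to prove the principal theorem of~\cite{DW}.

\begin{theorem}[Dujmovi\'c and Wood]
\label{thm:thickness}
For every $k\geq1$,
\[\theta(\T_k)=\gt(\T_k)=\ceil{k/2}\enspace.\]
\end{theorem}

A different choice of directions in the same construction gives a second theorem of~\cite{DW}, which has a separate induction there.

\begin{theorem}[Dujmovi\'c and Wood]
\label{thm:arboricity}
For every $k\geq1$,
\[\arb(\T_k)=\ot(\T_k)=\got(\T_k)=\ga(\T_k)=k\enspace.\]
\end{theorem}

By Proposition~\ref{prop:lower} and~\eqref{eq:relations}, it remains to prove that $\gt(G)\leq\ceil{k/2}$ and $\ga(G)\leq k$ for every $k$-tree $G$. The results of~\cite{DW} on book embeddings and star-arboricity are not considered here.

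\section{General Approach}
\label{sec:approach}

Fix a $k$-tree $G$. A \emph{branch} is a nonempty set $X\subseteq V(G)$ such that $G[X]$ is connected and every vertex of $N(X)$ is earlier than every vertex of $X$. For example, $V(G)$ is a branch. The following standard fact is all that we need about $k$-trees.

\begin{lemma}
\label{lem:branch}
Let $X$ be a branch with first vertex $v$. Then $|N(X)|\leq k$, and the vertex set $Y$ of each component of $G[X]-v$ is a branch with $v\in N(Y)\subseteq N(X)\cup\{v\}$.
\end{lemma}

\begin{proof}
For $u\in N(X)$, take a shortest path from $u$ to $v$ in $G[X\cup\{u\}]$. If it has an internal vertex, then its latest vertex is internal. The two neighbours of that vertex on the path are then adjacent, which gives a shorter path. So $u$ is an earlier neighbour of $v$, and there are at most $k$ of these. The claim about $Y$ holds because $G[X]$ is connected and $v$ is first in $X$.
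\end{proof}

We draw a branch $X$ with the vertices of $N(X)$ at infinity, in distinct directions, so that the edges leaving $X$ are rays. Opposite directions share a colour, which is why $\ceil{k/2}$ colours suffice. Each smaller branch $Y$ is drawn recursively, shrunk, and placed far out beside a ray from $v$. In the colour of that ray, $Y$ is safe because its edges stay close to an uncrossed edge. In every other colour, $Y$ is safe because its edges lie in a strip of their own.

Several ingredients have appeared before. Dujmovi\'c and Wood~\cite{DW} give the edges to $v$ the colour of a neighbour of $v$ that is no longer needed, and they place new vertices beside the other edge of that colour at $v$. Dillencourt, Eppstein and Hirschberg~\cite{DEH} draw complete graphs by attaching two opposite families of parallel rays to each layer, and then giving each family a common endpoint. Jain, Ricci, Rollin and Schulz~\cite{JRRS} draw $2$-degenerate graphs by placing vertices beside uncrossed horizontal and vertical rays. The simplification here comes from making the rays part of the induction hypothesis, with the same directions at every level of the recursion.

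\section{Constructions of Geometric Drawings}
\label{sec:construction}

Fix any set $D$ of $k$ unit vectors in the plane. The \emph{colours} are the lines $\R d$ with $d\in D$.

A \emph{picture} consists of finitely many vertices in general position and finitely many coloured edges. Each edge is either a segment between two vertices, or a closed ray that starts at a vertex and is parallel to its colour. No two edges of the same colour may cross. (A ray has one endpoint.)

A \emph{labelling} of a branch $X$ is an injection $\lambda:N(X)\to D$. A \emph{ray drawing} of $(X,\lambda)$ is a picture with vertex set $X$ whose edges are:
\begin{itemize}
\item a segment for each edge of $G[X]$, and
\item a ray from $x$ in direction $\lambda(u)$ for each edge $xu$ of $G$ with $x\in X$ and $u\in N(X)$.
\end{itemize}

\begin{proposition}
\label{prop:main}
Every branch $X$ has a ray drawing for every labelling $\lambda$.
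\end{proposition}

\begin{proof}
We use induction on $|X|$. Let $v$ be the first vertex of $X$. Start with the picture consisting of $v$ and the rays from $v$ in directions $\pm d$ for all $d\in D$. These include the rays required at $v$, and the surplus ones are deleted at the end. If $X=\{v\}$, nothing more is needed. Otherwise we insert the components of $G[X]-v$ one at a time, together with their incident edges. Let $\Gamma$ be the current picture, and let $Y$ be the vertex set of the next component.

By Lemma~\ref{lem:branch}, $Y$ is a branch, and $N(Y)\setminus\{v\}$ consists of at most $k-1$ vertices of $N(X)$. Keep their labels, and give $v$ a label $d\in D$ that none of them has. By induction, $Y$ has a ray drawing $\Delta$ for this labelling. Its rays in direction $d$ represent exactly the edges from $Y$ to $v$. Let $c:=\R d$, and let $\rho$ be the ray of $\Gamma$ from $v$ in direction $-d$.

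For each colour $j\neq c$, the edges of $\Gamma$ coloured $j$ lie in a closed strip $S_j$ bounded by two lines parallel to $j$. Since $\rho$ is parallel to none of these strips, we can fix a point $q\neq v$ on $\rho$ outside all of them. For $0<\varepsilon<|vq|$, let $B$ be an open half-disc with centre $q$ and radius $\varepsilon$ whose straight side lies on $\rho$. Seen from $v$, every point of $B$ is within angle $\alpha:=\arcsin(\varepsilon/|vq|)$ of $\rho$.

Shrink and translate $\Delta$ so that its vertices lie in $B$ and are in general position with those of $\Gamma$. This is possible because the translations into $B$ form a nonempty open set, and only finitely many lines of translations must be avoided. Now replace each ray of $\Delta$ in direction $d$ by the segment from its endpoint to $v$, still coloured $c$; see Figure~\ref{fig:step}. Call the edges of $\Gamma$ \emph{old} and the added edges \emph{new}.

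\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth]
\fill[black!10] (-1.3,-1.1) rectangle (1.8,1.9);
\node at (-0.9,1.55) {$S_j$};
\fill[black!20] (7.9,0) arc (0:180:0.9) -- cycle;
\node at (8.05,0.42) {$B$};
\draw[thick,<->] (-2.1,0) node[left] {$d$} -- (10,0) node[right] {$\rho$};
\draw[thick,->] (0,0) -- (1.3,1.15) -- (10,1.15);
\draw[thick,->] (0,0) -- (6.7,0.2) -- (10,0.2);
\draw[thick,->] (0,0) -- (7.2,0.65) -- (10,0.65);
\draw[dashed,<->] (0,-1.1) -- (0,1.9);
\draw[dashed,<->] (1.3,-1.1) -- (1.3,1.9);
\draw[dashed,<->] (6.7,-1.1) -- (6.7,1.9);
\draw[dashed,->] (6.7,0.2) -- (7.2,0.65) -- (7.2,1.9);
\fill (0,0) circle (2pt) node[below left] {$v$};
\fill (1.3,1.15) circle (2pt);
\fill (6.7,0.2) circle (2pt);
\fill (7.2,0.65) circle (2pt);
\draw (7,0.06) -- (7,-0.06) node[below] {$q$};
\end{tikzpicture}
\caption{Inserting a two-vertex branch into $B$. Colour $c$ is solid and colour $j$ is dashed.}
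\label{fig:step}
\end{figure}

We show that no two edges of the same colour cross when $\varepsilon$, and hence $\alpha$, is small enough. Two old edges are not a concern, so there are three cases. Each case imposes finitely many upper bounds on $\varepsilon$, depending only on $\Gamma$, $\Delta$ and $q$.

\smallskip\noindent
(1) \emph{A new edge and an old edge of colour $j\neq c$.} The new edge stays within distance $\varepsilon$ of the line through $q$ parallel to $j$. That line is at positive distance from $S_j$, which contains the old edge.

\smallskip\noindent
(2) \emph{A new edge $e$ and an old edge $f$ of colour $c$.} The edge $e$ joins two points of $B$, or joins a point of $B$ to $v$, or leaves a point of $B$ in direction $-d$. So every point of $e\setminus\{v\}$ lies off $\rho$, within distance $\varepsilon$ of $\rho$, and within angle $\alpha$ of $\rho$ as seen from $v$. In particular, $e$ does not cross $\rho$. If $f\neq\rho$, then $f$ does not cross $\rho$, since both have colour $c$ in $\Gamma$. Hence either $f$ leaves $v$ at a positive angle to $\rho$, or $f$ is disjoint from $\rho$. In the latter case $f$ is at positive distance from $\rho$, being a segment or a ray parallel to $\rho$. Either way, $e$ does not cross $f$ for small $\varepsilon$.

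\smallskip\noindent
(3) \emph{Two new edges of the same colour.} Shrinking and translating create no crossing, and two segments ending at $v$ do not cross, by general position. It remains to compare a segment $yv$, where $y\in Y$, with an unreplaced edge $f$ of $\Delta$ coloured $c$. Such an edge is a segment or a ray in direction $-d$. So the directions from $y$ to the points of $f\setminus\{y\}$, together with $-d$, form a closed subset $A$ of the unit circle. Since $f$ does not cross the ray from $y$ in direction $d$, we have $d\notin A$, and $y\notin f$ unless $y$ is an endpoint of $f$. Shrinking and translating do not change $A$, and the direction from $y$ to $v$ is within angle $\alpha$ of $d$. For small $\varepsilon$ this direction is outside $A$, and so $yv$ does not cross $f$.

\smallskip
Thus we again have a picture. Once every component is inserted, deleting the surplus rays at $v$ leaves a ray drawing of $(X,\lambda)$.
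\end{proof}

Since $N(V(G))=\emptyset$, a ray drawing of the branch $V(G)$ has no rays. It is therefore a geometric drawing of $G$ in which no two edges of the same colour cross.

\subsection{Proof of Theorem~\ref{thm:thickness}}

Let $D$ consist of $\lfloor k/2\rfloor$ pairs of opposite unit vectors, and one more unit vector if $k$ is odd. There are $\ceil{k/2}$ colours, so $\gt(G)\leq\ceil{k/2}$ by Proposition~\ref{prop:main}.\qed

\subsection{Proof of Theorem~\ref{thm:arboricity}}

Let $D$ consist of $k$ pairwise non-parallel unit vectors, so that distinct labels give distinct colours. Each vertex $x$ is the first vertex of exactly one branch in the recursion. There the edges from $x$ to its earlier neighbours are drawn as rays with distinct labels, and their colours never change afterwards. So the two edges at the latest vertex of any cycle have different colours. Hence each of the $k$ colour classes is a forest, and $\ga(G)\leq k$.\qed

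\section{Open Problems}
\label{sec:problems}

\paragraph{Grid Size:} Every insertion shrinks part of the drawing, and we have made no attempt to control the coordinates. For fixed $k$, does every $n$-vertex graph in $\T_k$ have a geometric drawing with $\ceil{k/2}$ noncrossing layers on an integer grid of size polynomial in $n$?

\end{document}
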